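\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\simw}{\operatorname{simw}}
\newcommand{\lsimw}{\operatorname{lsimw}}
\newcommand{\lmimw}{\operatorname{lmimw}}

\title{Linear Sim-Width, Nested Induced Matchings,\\ and Polynomial $\chi$-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear sim-width $\lsimw(G)$ and the linear mim-width $\lmimw(G)$ measure the induced matchings that cross the cuts of a best possible vertex ordering. We show that a bound on either parameter makes the chromatic number polynomial in the clique number.

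Abrishami et al.\ (SIDMA, 2025) asked whether classes of bounded sim-width are $\chi$-bounded, and Nikabadi and Rz\k{a}\.zewski (arXiv, 2026) proved that they are. We prove that $\lsimw(G)\le s$ implies $\chi(G)\le\omega(G)^{24s}$. The exponent is optimal up to a constant factor, already for linear mim-width. Apart from the value of the exponent, this is a common generalization of Dilworth's theorem and of Wagon's theorem on graphs without large induced matchings.

The bound follows from a theorem about arbitrary graphs. For every ordering of $V(G)$, the vertices can be colored with $\omega(G)^{24}$ colors so that each monochromatic component either is a single vertex, or lies between the two ends of some edge and contains no neighbor of either end.
\end{abstract}

\section{Introduction}\label{sec:intro}

The terms used in this section are defined in Section~\ref{s2}.
A hereditary graph class is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number, and \emph{polynomially $\chi$-bounded} if that function can be taken to be a polynomial. The systematic study of these notions goes back to Gy\'arf\'as \cite{Gya87}. Bria\'nski et al.\ \cite{BDW24} showed that the second property is strictly stronger than the first. For width parameters of dense graphs, the polynomial bounds have required methods of their own. They were obtained for clique-width by Bonamy and Pilipczuk \cite{BP20} and for twin-width by Bourneuf and Thomass\'e \cite{BT23}.

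Mim-width, due to Vatshelle \cite{Vat12}, and sim-width, due to Kang et al.\ \cite{KKST17}, restrict the induced matchings across the cuts of a branch decomposition. In their linear versions the decomposition is replaced by an ordering of the vertices. Every graph $G$ satisfies
$$\simw(G)\le\lsimw(G)\le\lmimw(G).$$
Many of the standard examples are already linear. Interval graphs, permutation graphs, circular-arc graphs, $k$-trapezoid graphs, and complements of $k$-degenerate graphs have bounded linear mim-width \cite{BV13}. Cocomparability graphs have unbounded mim-width, but their linear sim-width is at most one \cite{KKST17}. Permutation graphs have unbounded twin-width, so neither linear parameter is covered by \cite{BP20,BT23}.

Abrishami et al.\ \cite{ABCMMRW25} proved that classes of bounded induced matching treewidth are $\chi$-bounded, and asked for the same conclusion under bounded sim-width. Nikabadi and Rz\k{a}\.zewski \cite{NR26} recently gave a positive answer. A polynomial bound is available when an induced $K_{t,t}$ is excluded as well: Niu and Wang \cite{NW26} proved that the tree-independence number is then bounded, and Ramsey's theorem does the rest. This route is closed once large induced bicliques are allowed, which leads to the following question.

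\begin{problem}\label{prob:poly}
Which of the width parameters defined by induced matchings across cuts guarantee polynomial $\chi$-boundedness, with no further excluded subgraph?
\end{problem}

Our first theorem settles Problem~\ref{prob:poly} for both linear parameters.

\begin{theorem}\label{thm:main}
For every integer $s\ge0$, every graph $G$ with $\lsimw(G)\le s$ satisfies
$$\chi(G)\le\omega(G)^{24s}.$$
In particular, the same bound holds if $\lmimw(G)\le s$.
\end{theorem}

To our knowledge, no polynomial bound was known even for linear mim-width. The exponent has to grow linearly with $s$, as we show in Proposition~\ref{prop:lower}. Two classical results sit at opposite ends of Theorem~\ref{thm:main}. Dilworth's theorem \cite{Dil50} says that $\chi=\omega$ for cocomparability graphs, where the ordering is all-important. Wagon's theorem \cite{Wag80} says that $\chi=O_s(\omega^{2s})$ for graphs with no induced matching of size $s+1$, where every ordering witnesses $\lsimw\le s$.

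We next describe the structural result behind Theorem~\ref{thm:main}. An \emph{ordered graph} is a graph with a linear order $<$ on its vertices. For an edge $ab$ with $a<b$, put
$$Z(ab)=\{x\in V(G): a<x<b,\ xa\notin E(G),\ xb\notin E(G)\}.$$
A set of vertices is \emph{sheltered} if it is contained in $Z(ab)$ for some edge $ab$. Cocomparability graphs are exactly the graphs having an ordering in which all the sets $Z(ab)$ are empty. Dilworth's theorem thus states that an ordered graph with no sheltered vertex can be partitioned into $\omega(G)$ independent sets. Our second theorem removes the hypothesis at a polynomial cost.

\begin{theorem}\label{thm:partition}
The vertex set of every ordered graph $G$ can be partitioned into at most $\omega(G)^{24}$ sets $X$ such that every component of $G[X]$ is a single vertex or is sheltered in $G$.
\end{theorem}

Applying Theorem~\ref{thm:partition} repeatedly shows that ordered graphs with no large induced matching of pairwise nested edges are polynomially $\chi$-bounded. Bria\'nski, Davies, and Walczak have announced that excluding any induced ordered matching gives a $\chi$-bounded class; see \cite{AACL23}.

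The proof of Theorem~\ref{thm:partition} has two parts. The first shows that, in an extremal counterexample, many vertices with large neighborhoods across a cut force a clique that is large on both sides of the cut. It adapts the iterative sparsification method of Nguyen et al.\ \cite{NSS23}, a chromatic form of which was used by Nguyen \cite{Ngu25} for $P_5$-free graphs. The second part deals with sets in which no cut is of this kind. Like Niu and Wang \cite{NW26}, we construct small crossing-edge covers. They let us break the ordering into intervals at an additive cost, and Wagon's argument \cite{Wag80} then lowers the clique number in each interval. The long edges that obstruct this process are covered by a set whose cuts are much lighter, and that set is treated by a separate recursion.

The rest of the paper runs as follows. Section~\ref{s2} contains the definitions. Section~\ref{s3} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:partition} and gives the lower bound. Section~\ref{s4} proves Theorem~\ref{thm:partition}. Section~\ref{s5} discusses decompositions that are not linear.

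\section{Preliminaries}\label{s2}

Graphs are finite, simple, and nonempty. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic, clique, and independence numbers of $G$, and $N(v)$ for the set of neighbors of a vertex $v$. For $X\subseteq V(G)$, we abbreviate $\omega(G[X])$ to $\omega(X)$, with $\omega(\varnothing)=0$. A vertex is \emph{complete} to a set if it is adjacent to every member of it. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

Let $L$ and $R$ be disjoint vertex sets. An edge with one end in each is a \emph{crossing edge} of $(L,R)$, and a set containing an end of every crossing edge is a \emph{crossing-edge cover}. A matching is \emph{induced} if no edge joins ends of two different edges of it. The \emph{sim-value} of $(L,R)$ is the largest size of an induced matching of $G$ that consists of crossing edges. The \emph{mim-value} is the largest size of an induced matching of the bipartite graph formed by the crossing edges. The sim-value never exceeds the mim-value.

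In an ordered graph, $L<R$ means that every vertex of $L$ precedes every vertex of $R$. The \emph{linear sim-width} $\lsimw(G)$ is the least $s$ such that, for some ordering of $V(G)$, every partition $(L,R)$ of $V(G)$ with $L<R$ has sim-value at most $s$. The \emph{linear mim-width} $\lmimw(G)$ is defined in the same way from mim-values. A \emph{branch decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree three. Each edge of the tree splits $V(G)$ into two parts. Using these partitions in place of the cuts of an ordering gives the \emph{sim-width} $\simw(G)$ and the \emph{mim-width}.

For an ordered graph $H$, an ordered graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$ by an order-preserving map. We write $H^+$ for the ordered graph obtained from $H$ by adding a new first vertex and a new last vertex, adjacent to each other and to nothing else. The \emph{nested matchings} are defined by $M_1=K_2$ and $M_{s+1}=M_s^+$.

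Let $G$ be an ordered graph. Call $X\subseteq V(G)$ \emph{basic} if every component of $G[X]$ is a single vertex or is sheltered in $G$. Let $\sigma(X)$ be the least number of basic sets into which $X$ can be partitioned, with $\sigma(\varnothing)=0$. Theorem~\ref{thm:partition} asserts that $\sigma(V(G))\le\omega(G)^{24}$.

\begin{lemma}\label{lem:sigma}
The function $\sigma$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma(X)\le\sigma(X\cup Y)\le\sigma(X)+\sigma(Y)$ for all $X,Y\subseteq V(G)$.
\item If $X_1,\dots,X_n$ are pairwise anticomplete, then $\sigma(X_1\cup\dots\cup X_n)=\max_i\sigma(X_i)$.
\item If $X$ is independent or sheltered, then $\sigma(X)\le1$.
\item Reversing the order of $V(G)$ does not change $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset of a basic set is basic, and so is a union of pairwise anticomplete basic sets. This gives (i) and (ii). Items (iii) and (iv) are immediate from the definitions.
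\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s3}

We assume Theorem~\ref{thm:partition} for now, and first record its effect on excluded ordered graphs.

\begin{proposition}\label{prop:plus}
Let $H$ be an ordered graph, and let $f\ge1$ be a nondecreasing function such that every $H$-free ordered graph $G$ satisfies $\chi(G)\le f(\omega(G))$. Then every $H^+$-free ordered graph $G$ satisfies
$$\chi(G)\le\omega(G)^{24}f(\omega(G)).$$
\end{proposition}

\begin{proof}
Let $G$ be $H^+$-free. No set $Z(ab)$ contains an induced copy of $H$, since adding $a$ and $b$ to it would give an induced copy of $H^+$. Hence every component of a basic set can be properly colored with $f(\omega(G))$ colors, and so can the basic set itself. Use disjoint sets of colors for the parts given by Theorem~\ref{thm:partition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $M_1$-free ordered graph has no edges. By Proposition~\ref{prop:plus} and induction on $s$, every $M_{s+1}$-free ordered graph $G$ satisfies $\chi(G)\le\omega(G)^{24s}$.

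Now take an ordering that witnesses $\lsimw(G)\le s$. An induced copy of $M_{s+1}$ would consist of edges $a_ib_i$ with $a_1<\dots<a_{s+1}<b_{s+1}<\dots<b_1$. All of them cross the cut immediately after $a_{s+1}$, so this cut would have sim-value greater than $s$. The ordered graph is therefore $M_{s+1}$-free, and the theorem follows.
\end{proof}

A standard random construction shows that the exponent $24s$ cannot be replaced by $o(s)$.

\begin{proposition}\label{prop:lower}
Let $t\ge2$ be an integer and let $0<c<t/2$. The ratio $\chi(G)/\omega(G)^c$ is unbounded on the graphs $G$ with $\lmimw(G)\le2t-1$.
\end{proposition}

\begin{proof}
Let $n$ be large, and put $p=n^{-2/t}$ and $r=\lceil3p^{-1}\ln n\rceil+1$. In the random graph $G(n,p)$, the expected number of $K_{t,t}$ subgraphs is at most $\binom nt^2p^{t^2}\le1/4$. The expected number of independent sets of size $r$ is at most $(ne^{-p(r-1)/2})^r\le n^{-r/2}<1/4$. So some $n$-vertex graph has neither. Let $G$ be its complement.

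Then $\omega(G)<r$, and $G$ has no two anticomplete sets of size $t$. In particular, $\alpha(G)<2t$ and $\chi(G)\ge n/(2t)$. If crossing edges $a_1b_1,\dots,a_{2t}b_{2t}$ witnessed mim-value $2t$ for some cut, with all $a_i$ on one side, then $\{a_1,\dots,a_t\}$ and $\{b_{t+1},\dots,b_{2t}\}$ would be anticomplete. Hence $\lmimw(G)\le2t-1$. Finally, $n/r^c\to\infty$ because $c<t/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}\label{s4}

Throughout this section, we suppose that an ordered graph $G$ violates Theorem~\ref{thm:partition}. Choose a nonempty set $U\subseteq V(G)$ that maximizes $\sigma(U)/\omega(U)^{24}$. This maximum is greater than one, so $U$ is not independent. Put
$$k=\omega(U)\ge2,\qquad \gamma=\frac1{\sigma(U)}<k^{-24}.$$
From now on we consider only subsets of $U$, so every clique has at most $k$ vertices. The \emph{mass} of a set $X$ is $m(X)=\gamma\,\sigma(X)$. Thus $m(U)=1$, and the choice of $U$ gives
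\begin{equation}\label{eq:clique}
\omega(X)\ge m(X)^{1/24}\,k\qquad\text{for every }X\subseteq U.
\end{equation}
We use Lemma~\ref{lem:sigma} without further mention. In particular, a sheltered set has mass at most $\gamma$, and adding one vertex to a set increases its mass by $0$ or $\gamma$.

For $v\in X$, define
$$F_X(v)=\{u\in X: u\ge v,\ uv\notin E(G)\}.$$
Note that $v\in F_X(v)$. If $b$ is a neighbor of $v$ that comes after all of $X$, then $F_X(v)\setminus N(b)\subseteq Z(vb)$. Consequently, for every clique $K\subseteq N(v)$ with $X<K$,
\begin{equation}\label{eq:complete}
m\bigl(\{u\in F_X(v):u\text{ is complete to }K\}\bigr)\ge m(F_X(v))-k\gamma.
\end{equation}
Our first lemma says that one of the sets $F_X(v)$ is always large.

\begin{lemma}\label{lem:nonneighbors}
Every nonempty set $X\subseteq U$ contains a vertex $v$ with $m(F_X(v))\ge m(X)^2/4$.
\end{lemma}

\begin{proof}
For nonempty $X$, let $\rho(X)=\max_{v\in X}m(F_X(v))>0$. Choose a nonempty set $D\subseteq U$ maximizing $m(D)^2/\rho(D)$, and suppose that this maximum is greater than $4$. Write $d=m(D)$, $\rho=\rho(D)$, and $t=d/\rho$. Then $dt>4$, and so $t>4$.

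We first check that $t\le k$. Build a maximal clique $u_1,u_2,\dots$ of $G[D]$ by letting $u_i$ be the first vertex of $D$ adjacent to all of $u_1,\dots,u_{i-1}$. Given $u\in D$, take the least $i$ with $uu_i\notin E(G)$. Then $u\ge u_i$, and so $u\in F_D(u_i)$. Hence $d\le k\rho$, as required.

By the choice of $D$, every set $S$ of mass $\rho$ satisfies
\begin{equation}\label{eq:segment}
\rho(S)\ge\frac{\rho^3}{d^2}=\frac d{t^3}>\frac4{t^4}.
\end{equation}
Let $n=\lfloor(t+1)/2\rfloor>t/3$. Starting from $D_0=D$, we define sets $D_1,\dots,D_n$ with $m(D_i)\ge d-2i\rho$. Let $1\le i\le n$, and suppose that $D_{i-1}$ has been defined. Then $m(D_{i-1})\ge(t-2i+2)\rho\ge\rho$. Since $\rho$ is a multiple of $\gamma$, some initial segment $S_i$ of $D_{i-1}$ has mass exactly $\rho$. By \eqref{eq:segment}, there is $v_i\in S_i$ such that $X_i=F_{S_i}(v_i)$ has mass greater than $4t^{-4}$. Put
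$$D_i=(D_{i-1}\setminus S_i)\cap N(v_i).$$
As $D_{i-1}\subseteq S_i\cup F_D(v_i)\cup D_i$, we have $m(D_i)\ge m(D_{i-1})-2\rho$.

For $i=n,n-1,\dots,1$ in turn, let $K_i$ be a largest clique among the vertices of $X_i$ that are complete to $K_{i+1}\cup\dots\cup K_n$. This union is a clique contained in $D_i$, so it lies in $N(v_i)$ and comes after $S_i$. By \eqref{eq:complete}, the set from which $K_i$ is chosen has mass at least $4t^{-4}-k\gamma$. This is at least $t^{-4}$, because $k\gamma<k^{-23}\le t^{-4}$. Hence $|K_i|\ge t^{-1/6}k$ by \eqref{eq:clique}. The clique $K_1\cup\dots\cup K_n$ therefore has more than $t^{5/6}k/3$ vertices. Since $4^{5/6}>3$, this contradicts $\omega(U)=k$.
\end{proof}

For disjoint sets $L,R$ and a real number $z\ge0$, let
$$H_z(L,R)=\{v\in L: m(N(v)\cap R)>z\}.$$
A pair $(L,R)$ with $L<R$ is \emph{$z$-heavy} if $m(H_z(L,R))>z$ or $m(H_z(R,L))>z$. A set is \emph{$z$-thin} if no pair of its subsets is $z$-heavy. Subsets of $z$-thin sets are $z$-thin. Let
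$$\Phi(z)=\max\{m(X):X\subseteq U\text{ is $z$-thin}\}.$$
We shall see that $U$ is $2^{-10}$-thin, whereas $\Phi(2^{-10})<1$.

\begin{lemma}\label{lem:split}
Let $(L,R)$ be a $z$-heavy pair, where $z^2\ge8k\gamma$. Then some clique has at least $(z^2/8)^{1/24}k$ vertices in each of $L$ and $R$.
\end{lemma}

\begin{proof}
Reversing the order changes no masses, so we may assume that $A=H_z(L,R)$ has mass greater than $z$. In particular, $z<1$. By Lemma~\ref{lem:nonneighbors}, some $v\in A$ satisfies $m(F_A(v))\ge z^2/4$. Let $K_R$ be a largest clique in $N(v)\cap R$, and let $K_L$ be a largest clique among the vertices of $F_A(v)$ complete to $K_R$. The first is chosen from a set of mass greater than $z\ge z^2/8$. By \eqref{eq:complete}, the second is chosen from a set of mass at least $z^2/4-k\gamma\ge z^2/8$. By \eqref{eq:clique}, the clique $K_L\cup K_R$ is as required.
\end{proof}

The next two lemmas show that little mass is lost when a thin set is cut into intervals.

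\begin{lemma}\label{lem:cover}
Let $z\ge2\gamma$, and let $L<R$ be sets whose union is $z$-thin. Then $(L,R)$ has a crossing-edge cover of mass at most $5z$. Consequently,
$$m(L\cup R)\le\max\{m(L),m(R)\}+5z.$$
\end{lemma}

\begin{proof}
If $m(L)\le2z+\gamma$, take $C=L$. Otherwise, let $M$ be the shortest final segment of $L$ with $m(M)>2z+\gamma$. Then $m(M)\le2z+2\gamma\le3z$. By thinness,
$$C=M\cup H_z(L\setminus M,M)\cup H_z(R,M)$$
has mass at most $5z$. Consider an edge $ab$ with $a\in L\setminus M$ and $b\in R$. Since $M\subseteq N(a)\cup N(b)\cup Z(ab)$, one of $N(a)\cap M$ and $N(b)\cap M$ has mass greater than $z$. So $a$ or $b$ is in $C$, and $C$ is a crossing-edge cover. The last assertion holds because $L\setminus C$ and $R\setminus C$ are anticomplete.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $z\ge2\gamma$, and let $B$ be a $z$-thin set partitioned into consecutive, possibly empty, intervals $B_1,\dots,B_n$. Suppose that $B_i$ and $B_h$ are anticomplete whenever $h\ge i+4$. Then
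$$m(B)\le\max_i m(B_i)+45z.$$
\end{lemma}

\begin{proof}
For $1\le i<n$, Lemma~\ref{lem:cover} gives a crossing-edge cover $C_i$ of $(B_1\cup\dots\cup B_i,\ B_{i+1}\cup\dots\cup B_n)$ with $m(C_i)\le5z$. We may assume that each vertex of $C_i$ is an end of a crossing edge. Then $C_i$ meets only the sets $B_h$ with $i-2\le h\le i+3$. Hence $C_i$ and $C_{i'}$ are anticomplete whenever $i'\ge i+9$. Grouping the indices modulo $9$ shows that $C=\bigcup_iC_i$ has mass at most $45z$. The sets $B_i\setminus C$ are pairwise anticomplete, and the lemma follows.
\end{proof}

We now come to the main recursion, which bounds the mass of a thin set in terms of the mass of a much thinner one.

\begin{proposition}\label{prop:recursion}
Let $0\le y\le z$, where $z\ge k^2\gamma$, and let $0<w\le k$. Suppose that, for every $y$-heavy pair $(L,R)$, some clique has at least $w$ vertices in each of $L$ and $R$. Then
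$$\Phi(z)\le\frac kw\bigl(54z+\Phi(5y)\bigr).$$
\end{proposition}

\begin{proof}
Put $\Delta=54z+\Phi(5y)$, and note that $\gamma\le z/4$ and $k\gamma\le z/2$. We show by induction on the integer $j\ge1$ that
\begin{equation}\label{eq:induction}
\text{every $z$-thin set $X$ with $\omega(X)<(j+1)w$ satisfies $m(X)\le j\Delta$.}
\end{equation}
The proposition is the case $j=\lfloor k/w\rfloor$. The argument below uses the induction hypothesis only when $j\ge2$, so it also proves the base case.

Let $X$ be a nonempty set as in \eqref{eq:induction}. For a nonempty interval $I$ of $X$, let $L(I)$ and $R(I)$ be the sets of vertices of $X$ before and after $I$, respectively. Call $I$ \emph{spanned} if $(L(I),R(I))$ is $y$-heavy, and \emph{small} if $m(I)\le2y+\gamma$.

Partition $X$ into nonempty intervals $I_1<\dots<I_n$ from left to right. At each step, take the shortest nonempty initial segment of the remaining vertices that is neither spanned nor small. If there is none, take all the remaining vertices. A final segment of $X$ is never spanned, so this partition has the following properties.
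\begin{enumerate}[label=(\alph*)]
\item No $I_i$ is spanned.
\item If $i<n$, then $I_i$ is not small.
\item Removing the last vertex of $I_i$ leaves a set that is empty, small, or spanned.
\end{enumerate}
Define
$$A_i^+=H_y(L(I_i),R(I_i)),\qquad A_i^-=H_y(R(I_i),L(I_i)),\qquad A=\bigcup_{i=1}^n(A_i^+\cup A_i^-).$$
By (a), each $A_i^+$ and each $A_i^-$ has mass at most $y$. Sets with an index outside $\{1,\dots,n\}$ are understood to be empty.

\medskip
\textbf{Claim 1.} The set $A$ is $5y$-thin.

If a vertex of $I_i$ belongs to $A_h^+$, then $h>i$ and $R(I_h)\subseteq R(I_{i+1})$, so the vertex belongs to $A_{i+1}^+$. Likewise, a vertex of $I_i$ in some $A_h^-$ belongs to $A_{i-1}^-$. Hence $m(A\cap I_i)\le2y$ for every $i$.

Let $L<R$ be nonempty subsets of $A$, and let $I_i$ contain the first vertex of $R$. A vertex of $H_{5y}(L,R)$ outside $I_{i-1}\cup I_i$ lies in $L(I_{i-1})$. Since $R\subseteq R(I_{i-1})$, it belongs to $A_{i-1}^+$. Therefore,
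$$m(H_{5y}(L,R))\le m(A_{i-1}^+)+m(A\cap I_{i-1})+m(A\cap I_i)\le5y.$$
The mirror argument, applied to the last vertex of $L$, gives $m(H_{5y}(R,L))\le5y$.
\hfill\qed

\medskip
\textbf{Claim 2.} If $h\ge i+4$, then $I_i\setminus A$ and $I_h\setminus A$ are anticomplete.

Let $ab$ be an edge with $a\in I_i$ and $b\in I_h$. We have $I_{i+2}\subseteq N(a)\cup N(b)\cup Z(ab)$, and $m(I_{i+2})>2y+\gamma$ by (b). So one of $N(a)\cap I_{i+2}$ and $N(b)\cap I_{i+2}$ has mass greater than $y$. In the first case $a\in A_{i+1}^+$, and in the second case $b\in A_{i+3}^-$.
\hfill\qed

\medskip
\textbf{Claim 3.} For every $i$, we have $m(I_i)\le(j-1)\Delta+9z$.

Let $I$ be obtained from $I_i$ by removing its last vertex. If $I$ is empty or small, then $m(I_i)\le2y+2\gamma\le3z$. By (c), we may therefore assume that $I$ is spanned. The hypothesis of the proposition gives a clique $K_L\cup K_R\subseteq X$ with $K_L<I<K_R$ and $|K_L|,|K_R|\ge w$. In particular, $\omega(X)\ge2w$, and so $j\ge2$.

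Let $Q$ be the set of vertices of $I$ complete to $K_R$, let $P$ be the set of vertices of $I\setminus Q$ complete to $K_L$, and let $W=I\setminus(P\cup Q)$. Every vertex of $W$ lies in $Z(ab)$ for some $a\in K_L$ and $b\in K_R$. Thus
$$m(W)\le|K_L||K_R|\gamma\le k^2\gamma/4\le z/4.$$
Both $\omega(P)$ and $\omega(Q)$ are at most $\omega(X)-w<jw$. By the induction hypothesis,
\begin{equation}\label{eq:PQ}
m(P)\le(j-1)\Delta\qquad\text{and}\qquad m(Q)\le(j-1)\Delta.
\end{equation}

We cannot afford to add these two bounds. Instead, we show that $P$ precedes $Q$ after a set of small mass is deleted. If $m(Q)\le z$, put $I^-=I$. Otherwise, let $I^-$ be the shortest initial segment of $I$ with $m(Q\cap I^-)>z$. Put $I^+=I\setminus I^-$. In both cases $m(Q\cap I^-)\le z+\gamma$. We assert that
$$m(P\cap I^+)\le z+k\gamma.$$
Suppose not. Then $I^+\ne\varnothing$, and so $m(Q\cap I^-)>z$. Fix $q\in Q\cap I^-$. Every $p\in P\cap I^+$ has a nonneighbor $b\in K_R$, while $qb$ is an edge and $q<p<b$. Hence
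$$(P\cap I^+)\setminus N(q)\subseteq\bigcup_{b\in K_R}Z(qb).$$
The left-hand side thus has mass at most $k\gamma$, which gives $m(N(q)\cap P\cap I^+)>z$. This holds for every $q\in Q\cap I^-$, so the pair $(Q\cap I^-,P\cap I^+)$ is $z$-heavy. This contradicts the thinness of $X$ and proves the assertion.

By Lemma~\ref{lem:cover} and \eqref{eq:PQ}, the set $(P\cap I^-)\cup(Q\cap I^+)$ has mass at most $(j-1)\Delta+5z$. The rest of $I_i$ consists of $Q\cap I^-$, $P\cap I^+$, $W$, and one more vertex. Its mass is at most
$$(z+\gamma)+(z+k\gamma)+z/4+\gamma\le4z.$$
Claim~3 follows.
\hfill\qed

\medskip
By Claim~1, $m(A)\le\Phi(5y)$. By Claim~2, Lemma~\ref{lem:glue} applies to $X\setminus A$ with the intervals $I_i\setminus A$. Together with Claim~3, this gives
$$m(X)\le\Phi(5y)+45z+(j-1)\Delta+9z=j\Delta.$$
This proves \eqref{eq:induction}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
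Let $z_0=2^{-10}$. Then $z_0^2/8=2^{-23}\ge k^{-23}>k\gamma$. If $U$ contained a $z_0$-heavy pair, Lemma~\ref{lem:split} would give a clique with at least $2\cdot2^{-23/24}k>k$ vertices. Hence $U$ is $z_0$-thin, and
\begin{equation}\label{eq:one}
\Phi(z_0)=1.
\end{equation}

Define $z_{i+1}=z_i^2$, and let $n\ge0$ be the least index with $z_n\le(8k)^{-2}$. Then $z_n\ge(8k)^{-4}$; for $n=0$ this follows from $k\ge2$. Since $(8k)^{-4}\ge k^{-16}>k^2\gamma$, each of $z_0,\dots,z_n$ may play the role of $z$ in Proposition~\ref{prop:recursion}. We prove that
\begin{equation}\label{eq:root}
\Phi(z_i)\le8\sqrt{z_i}
\end{equation}
for $i=n,n-1,\dots,0$.

For $i=n$, take $y=0$ and $w=1$. These values are admissible because a $0$-heavy pair has a crossing edge. A $0$-thin set is independent, so $\Phi(0)\le\gamma\le z_n$. As $k\sqrt{z_n}\le1/8$, Proposition~\ref{prop:recursion} yields
$$\Phi(z_n)\le55kz_n\le8\sqrt{z_n}.$$

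Now let $i<n$, assume \eqref{eq:root} for $i+1$, and write $z=z_i$. We have $(8k)^{-2}<z\le2^{-10}$, and hence $k\ge5$. Take
$$y=\frac{z^2}5,\qquad w=\Bigl(\frac{y^2}8\Bigr)^{1/24}k=\Bigl(\frac{z^4}{200}\Bigr)^{1/24}k.$$
Since $k^{15}\ge5^{15}>200\cdot8^8$, we have
$$\frac{y^2}8>\frac1{200\,(8k)^8}>k^{-23}>k\gamma.$$
By Lemma~\ref{lem:split}, the hypothesis of Proposition~\ref{prop:recursion} holds for these $y$ and $w$. Moreover, $\Phi(5y)=\Phi(z_{i+1})\le8z$. Using $200^{1/24}<5/4$ and $z^{1/3}<1/10$, we obtain
$$\Phi(z)\le\frac54\,z^{-1/6}\cdot62z=\frac{155}2\,z^{1/3}\sqrt z\le8\sqrt z.$$
This proves \eqref{eq:root}. For $i=0$ it gives $\Phi(z_0)\le1/4$, contrary to \eqref{eq:one}. Hence no ordered graph violates Theorem~\ref{thm:partition}.
\end{proof}

\section{Concluding remarks}\label{s5}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} show that the least degree of a polynomial bounding $\chi$ in terms of $\omega$ is $\Theta(s)$, both for linear sim-width at most $s$ and for linear mim-width at most $s$. We have not tried to optimize the constant $24$. Since $|V(G)|\le\alpha(G)\chi(G)$, an $n$-vertex graph with $\lsimw(G)\le s$ also has a clique or an independent set of size at least $n^{1/(24s+1)}$.

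The polynomial bound extends to branch decompositions with limited branching. Root a branch decomposition at a new node that subdivides one of its edges. The \emph{Strahler number} of a leaf is $1$. That of any other node is the maximum over its two children, increased by one if their values are equal. The Strahler number of the tree is that of its root.

\begin{corollary}\label{cor:strahler}
Suppose that $G$ has a rooted branch decomposition of Strahler number at most $h$ in which every cut has sim-value at most $s$. Then $\chi(G)\le\omega(G)^{24sh}$.
\end{corollary}

\begin{proof}
Order the leaves recursively, at each node visiting first a child of larger Strahler number, with ties broken arbitrarily. The second child then has a smaller Strahler number than its parent. By induction, every initial segment $L$ of the ordering is a union of the leaf sets of at most $h$ rooted subtrees. An induced matching of crossing edges of $(L,V(G)\setminus L)$ has at most $s$ edges meeting each of these leaf sets. Hence $\lsimw(G)\le sh$, and Theorem~\ref{thm:main} applies.
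\end{proof}

Our method does not handle arbitrary branch decompositions. In Lemma~\ref{lem:glue}, each cover touches only boundedly many of the others. In a tree, by contrast, the covers belonging to arbitrarily many sibling subtrees may be pairwise adjacent. In particular, we do not know whether every class of bounded mim-width is polynomially $\chi$-bounded.

\end{document}
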